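# Resonances of a diffusion with small noise from one coercivity estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Zitt proved that the metastable eigenvalues of a diffusion in a slowly growing potential persist as resonances. We give a short, self-contained proof. A multiplier and the Lax–Milgram lemma replace the pseudodifferential analysis, and the maximum principle replaces the tunnelling expansion. The argument also shows that the resonance widths are doubly exponentially small.

## 1. The theorem

### Setting

Let $F\in C^2(\mathbb R^n;\mathbb R)$ and $\psi=e^{-F/2\varepsilon}$. Write $x=r\omega$ with $|\omega|=1$, and $B_R=\{r<R\}$. Conjugating the diffusion generator gives
$$
H=\varepsilon\,\psi\,(-\varepsilon\Delta+\nabla F\cdot\nabla)\,\psi^{-1}=-\varepsilon^2\Delta+V,\qquad V=\tfrac14|\nabla F|^2-\tfrac\varepsilon2\Delta F .
$$
We use the following hypotheses of Klein and Zitt [KZ]. The constants $\gamma\in(0,2)$, $R_0\ge1$ and $c_0,C_0>0$ are independent of the small parameter $\varepsilon$.

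**(A)** $F$ extends holomorphically to $\{\zeta\in\mathbb C^n:|\zeta|>R_0,\ |\operatorname{Im}\zeta|<c_0|\operatorname{Re}\zeta|\}$, and $|V(\zeta)|\le C_0|\zeta|^{-\gamma}$ there. At real points with $r>R_0$,
$$V\ge c_0r^{-\gamma},\qquad r|\partial_rV|\ge c_0V .$$

**(B)** $F$ has a global minimum and finitely many local minima $x_0,\dots,x_N$.

The cost $\mathcal C(x,y)$ is the infimum of $\max F-F(x)$ over paths from $x$ to $y$. Label the minima as in [BGK]: choose $x_N,x_{N-1},\dots$ successively so that
$$
d_k:=\min_{j<k}\mathcal C(x_k,x_j)=\min_{j\ne l,\ j,l\le k}\mathcal C(x_j,x_l)\qquad(1\le k\le N). \tag{1}
$$
Isolated local minima are strict, so $d_1\ge\dots\ge d_N>0$. Put $d_0=\infty$ and $d_{N+1}=0$.

Exterior scaling [S] outside $B_R$ is defined by $x_\theta=\rho\omega$, where $\rho=r+(e^\theta-1)(r-R)_+$. Set
$$
J=\rho'(\rho/r)^{n-1},\qquad G=(\rho')^{-2}\,\omega\otimes\omega+(r/\rho)^2(I-\omega\otimes\omega),
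$$
$$
H_\theta u=-\varepsilon^2J^{-1}\operatorname{div}(JG\nabla u)+V(x_\theta)u .
$$
The domain consists of the $u\in H^1(\mathbb R^n)$ with $\operatorname{div}(JG\nabla u)\in L^2$. For real $\theta$, this is $H$ after the change of variables $x\mapsto x_\theta$, whose Jacobian is $J$. The distorted operator of [KZ] is $H(\theta)=J^{1/2}H_\theta J^{-1/2}$. It has the same eigenvalues as $H_\theta$, and these are by definition the *resonances*.

Let $H_D$ be the Dirichlet realization of $H$ in $B_R$, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$. Put $\alpha=1-\gamma/2$.

**Theorem.** *Assume (A) and (B). There are $\beta,c>0$ with the following property. Let $R=R(\varepsilon)\to\infty$ with $\varepsilon\log R\to0$, and put $S=cR^\alpha$, so that $S\to\infty$. For $0\le k\le N$ and $\varepsilon\to0$:*

1. *$\varepsilon\log\lambda_k\to-d_k$.*
2. *$H(i\beta)$ has an eigenvalue $\mu_k$ with $|\mu_k-\lambda_k|\le e^{-S/\varepsilon}$. In particular, $|\operatorname{Re}\mu_k-\lambda_k|$ and $|\operatorname{Im}\mu_k|$ are at most $e^{-S/\varepsilon}$.*
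3. *One can take $\mu_0=0$, and for $k\ge1$,*
$$|\operatorname{Im}\mu_k|\le\exp\big(-c\,\varepsilon^{-1}\lambda_k^{-(1/\gamma-1/2)}\big).$$

Parts 1 and 2, with $R=(c_0/\varepsilon)^{1/\gamma}$, are the main theorem of [KZ].

*Misprints in [KZ].* The setting above corrects the following.

- The coefficient of $|\nabla F|^2$ is printed as $\frac12$, but the conjugation gives $\frac14$.
- The last condition in (A) is printed without the factor $r$, which is incompatible with power decay. The complex bound is printed with a prime on $V$. The proofs in [KZ] use both conditions as stated here.
- The formula for $d_k$ has a shifted index. The labelling (1) is that of [BGK], to which [KZ] refer for the details of this hypothesis, except that we allow ties.

### Previous work and what is new

The only earlier proof I know is that of [KZ]. It imports the eigenvalue asymptotics in a fixed ball from Helffer and Nier [HN] and transfers them to a growing ball. It bounds the exterior resolvent using a pseudodifferential parametrix, a refined Calderón–Vaillancourt theorem and a gluing argument. It then adapts the boundary trace estimates and the tunnelling expansion of [CDKS].

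There are also general theorems that turn quasimodes into resonances ([TZ]; see [EK] for a recent version at small energies). They rest on a priori resolvent bounds, which would have to be adapted to exponentially small energies. They also do not supply the quasimodes or part 1.

The proof below uses none of this machinery. Its tools are the Lax–Milgram lemma, Rellich's theorem, the Fredholm alternative, the min–max principle, Poincaré's inequality and elementary complex analysis. There is no exterior Dirichlet problem. One inequality (Lemma 1) gives both the invertibility and the decay that are needed.

The statement is also stronger. It covers every subexponential radius with an explicit $S$, needs neither nondegenerate minima nor distinct depths, and includes the doubly exponential bound in part 3.

Several ingredients are borrowed:

- Filling the wells is a device of Helffer and Sjöstrand [HS], and the exponential weights are Agmon's [A].
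- For slowly decaying positive potentials at fixed $\varepsilon$, see Yafaev [Y] and Nakamura [N]. Wang [W] uses weighted coercivity and complex scaling in that setting.
- Multipliers that make a scaled form coercive, and the view of a Dirichlet truncation as a Galerkin approximation, come from numerical analysis [BP, HoN, Ha].
- Section 4 is a variant of the path method of [HKS].

Throughout, $\varepsilon$ is small and $R\ge4R_0$. In Sections 2 and 3, $R$ is otherwise arbitrary: the constants $c,C>0$ and the threshold for $\varepsilon$ do not depend on $R$ or $z$.

## 2. The coercivity estimate

Put $B=B_{R_0}$, $w=\max(r,R_0)^{-\gamma}$ and
$$\|u\|_E^2=\int\varepsilon^2|\nabla u|^2+w|u|^2 .$$
Fill the wells with $W=L\mathbf 1_B$, where the constant $L\ge1$ is so large that $V+W\ge cw$ everywhere. Put $U=V(x_\theta)+W$ and
$$
a_z(u,v)=\int J\big(\varepsilon^2G\nabla u\cdot\nabla v+(U-z)uv\big).
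$$
Thus $(H_\theta+W-z)u=f$ means that $u\in H^1$ and $a_z(u,v)=\int Jfv$ for all $v\in H^1$.

**The coefficients.** Along each ray beyond $R_0$, $V$ is positive, tends to $0$ and has nonvanishing derivative. Hence (A) gives $r\partial_rV\le-cw$ for $r>R_0$.

Let $p=(1-R/r)_+$, so that $\rho/r=1+p(e^\theta-1)$. For $r>R$, the function $\zeta\mapsto V(\zeta\omega)$ is holomorphic and $O(w)$ on a disc $|\zeta-r|<cr$. Cauchy's estimates and Taylor's formula give
$$
U=V+W+\theta p\,r\partial_rV+O(|\theta|^2w). \tag{2}
$$
For $r\le R$ the last two terms are absent. Also $J=1+O(|\theta|)$ and $G=I+O(|\theta|)$. So if $\beta$ is small and $|\theta|<2\beta$, then on all of $\mathbb R^n$
$$
|J-1|\le\tfrac12,\qquad |U|\le Cw,\qquad \operatorname{Re}(JG)\ge c,\qquad \operatorname{Re}(JU)\ge cw. \tag{3}
$$
Since $G$ has a real orthonormal eigenbasis, matrix inequalities can be checked on its eigenvalues.

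Now take $\theta=i\beta$ and $\tau=i-\beta^2$. For $r\ge2R$ we have $p\ge\frac12$, and the eigenvalues of $G$ are $1-2i\beta+O(\beta^2)$ and $1-2ip\beta+O(\beta^2)$. Together with (2), this gives
$$
\operatorname{Re}(\tau G)\ge\beta-C\beta^2,\qquad \operatorname{Re}(\tau U)\ge(c\beta-C\beta^2)w\qquad(r\ge2R), \tag{4}
$$
with $c,C$ independent of $\beta$. Fix $\beta\in(0,1)$ so small that (3) holds and both lower bounds in (4) are positive. From now on, constants may depend on $\beta$, and $\theta=i\beta$ unless stated otherwise.

The point of $\tau$ is that
$$\sigma(z):=\operatorname{Re}(-\tau z)=\operatorname{Im}z+\beta^2\operatorname{Re}z$$
is also positive for $z>0$. We work in the half-disc
$$\Sigma_R=\{z:\ |z|<\delta R^{-\gamma},\ \sigma(z)>0\}.$$

**The multiplier.** Let $\chi(r)$ equal $0$ for $r\le2R$, equal $1$ for $r\ge3R$, and be linear in between. Define $m$ by
$$mJ=(1-\chi)J+\chi\tau .$$
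Then $\operatorname{Re}(-mJz)\ge\sigma(z)-4(1-\chi)|z|$. For $z\in\Sigma_R$ we have $|z|\le9\delta w$ wherever $\chi\neq1$. Fixing $\delta$ small, we obtain from (3) and (4)
$$
\operatorname{Re}(mJG)\ge c,\qquad \operatorname{Re}\big(mJ(U-z)\big)\ge cw+\sigma(z)\qquad(z\in\Sigma_R) \tag{5}
$$
on all of $\mathbb R^n$. In particular, $c\le|m|\le C$. Moreover, $m$ is Lipschitz, equals $1$ on $B_{2R}$, and satisfies $|\nabla m|\le C/r\le Cw^{1/2}$ outside $B_{2R}$. So multiplication by $m$ is an automorphism of $H^1$.

**Lemma 1.** *There is $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$, $\phi=\kappa(r^\alpha-R_0^\alpha)_+/\varepsilon$ and $u\in H^1$,*
$$
\operatorname{Re}a_z(e^{-\phi}u,\,me^{\phi}\bar u)\ge c\|u\|_E^2+\sigma(z)\|u\|_{L^2}^2\qquad(\theta=i\beta,\ z\in\Sigma_R), \tag{6}
$$
$$
\operatorname{Re}a_0(e^{-\phi}u,\,e^{\phi}\bar u)\ge c\|u\|_E^2\qquad(|\theta|<2\beta). \tag{7}
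$$

*Proof.* The exponentials cancel, so both forms are bounded on $H^1$. The integrand in (6) is
$$
\varepsilon^2JG(\nabla u-u\nabla\phi)\cdot(m\nabla\bar u+m\bar u\nabla\phi+\bar u\nabla m)+mJ(U-z)|u|^2 .
$$
We have $\varepsilon|\nabla\phi|\le\kappa w^{1/2}$ and $\varepsilon|\nabla m|\le C\varepsilon w^{1/2}$. Hence the terms containing $\nabla\phi$ or $\nabla m$ are bounded by $C(\kappa+\varepsilon)(\varepsilon^2|\nabla u|^2+w|u|^2)$. The other two terms are bounded below by (5). This proves (6) for small $\kappa_0$ and $\varepsilon$. For (7), replace $m$ by $1$ and use (3). ∎

## 3. From Dirichlet eigenvalues to resonances

**Proposition 2.** *There is $c>0$ such that the following holds with $t=e^{-cR^\alpha/\varepsilon}$ and $\Omega=\{z:\operatorname{dist}(z,\operatorname{spec}H_D)<t\}$.*

*(a) Every eigenvalue of $H_\theta$ in $\Sigma_R$ lies in $\Omega$.*

*(b) Every component of $\Omega$ whose closure lies in $\Sigma_R$ contains an eigenvalue of $H_\theta$.*

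*Proof.* **Reduction to $B$.** Let $z\in\Sigma_R$. By (6) with $\kappa=0$ and Lax–Milgram, $(H_\theta+W-z)^{-1}:L^2\to H^1$ exists and is bounded. The restriction of $a_z$ to $H_0^1(B_R)$ is the form of $H_D+W-z$, and $m=1$ on $B_R$. So that operator is invertible too. On $L^2(B)$, define the Birman–Schwinger operators
$$
K(z)=W(H_\theta+W-z)^{-1},\qquad K_D(z)=W(H_D+W-z)^{-1}.
$$
They are holomorphic in $z$, and compact by Rellich's theorem.

The map $u\mapsto Wu$ is a bijection from $\ker(H_\theta-z)$ onto $\ker(1-K(z))$, with inverse $(H_\theta+W-z)^{-1}$. By the Fredholm alternative, $z$ is therefore an eigenvalue of $H_\theta$ exactly when $1-K(z)$ is not invertible. The same holds for $H_D$ and $K_D$. For $z\notin\operatorname{spec}H_D$, the resolvent identity gives
$$
(1-K_D(z))^{-1}=1+W(H_D-z)^{-1}. \tag{8}
$$

**$K$ is close to $K_D$.** Let $f\in L^2(B)$ have norm $1$, and put
$$u=(H_\theta+W-z)^{-1}f,\qquad u_D=(H_D+W-z)^{-1}f .$$
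Take $\kappa=\kappa_0$. By (6) and Lax–Milgram, there is $\tilde u\in H^1$ with $\|\tilde u\|_E\le C$ and
$$a_z(e^{-\phi}\tilde u,\,me^\phi v)=\int_Bfv\qquad(v\in H^1).$$
Every test function has the form $me^\phi v$, and $me^\phi=J=1$ on $B$. Hence $u=e^{-\phi}\tilde u$.

Let $\eta(r)$ equal $1$ for $r\le R/2$, equal $0$ for $r\ge R$, and be linear in between. Since $\varepsilon|\nabla\eta|+\varepsilon|\nabla\phi|\le Cw^{1/2}$,
$$\|(1-\eta)u\|_E\le Ce^{-\phi(R/2)}.$$
The function $v=\eta u-u_D$ lies in $H^1_0(B_R)$, so $a_z(u-u_D,\bar v)=0$. Using (6) with $\kappa=0$, and $|z|\le Cw$ on $B_R$, we get
$$
c\|v\|_E^2\le|a_z(v,\bar v)|=|a_z((1-\eta)u,\bar v)|\le Ce^{-\phi(R/2)}\|v\|_E .
$$
Now $(K-K_D)f=Wv$, and $\phi(R/2)\ge cR^\alpha/\varepsilon$ because $R\ge 4R_0$. If the constant in the definition of $t$ is small enough, it follows that
$$
\|K(z)-K_D(z)\|\le \frac{t}{6L}\qquad(z\in\Sigma_R). \tag{9}
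$$

**The maximum principle.** On $\Sigma_R\setminus\Omega$, (8) and the self-adjointness of $H_D$ give $\|(1-K_D)^{-1}\|\le2L/t$. By (9) and a Neumann series, $1-K$ is invertible there, with
$$\|(1-K(z))^{-1}\|\le3L/t. \tag{10}$$
This proves (a).

Suppose that a component as in (b) contains no eigenvalue of $H_\theta$. Then $(1-K)^{-1}$ is holomorphic near its closure and satisfies (10) on its boundary. By the maximum principle, (10) holds inside, in particular at some $\lambda\in\operatorname{spec}H_D$. By (9) and a Neumann series, $1-K_D(\lambda)$ is then invertible. This is a contradiction. ∎

## 4. The Dirichlet eigenvalues: proof of part 1

From now on, $R\to\infty$ and $\varepsilon\log R\to0$. Normalize $\min F=0$.

Letting $\varepsilon\to0$ in (A) shows that $cr^{-\gamma/2}\le|\nabla F|\le Cr^{-\gamma/2}$ for $r>R_0$. Following the curve of steepest descent from $x$ for a length $|x|/2$ gives
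$$F(x)\ge c|x|^\alpha\qquad(|x|>2R_0).$$
So the sublevel sets of $F$ are bounded, and $\psi\in H^1$.

For $u=g\psi\in H_0^1(B_R)$, integration by parts gives
$$
q(u):=\int\varepsilon^2|\nabla u|^2+V|u|^2=\varepsilon^2\int|\nabla g|^2e^{-F/\varepsilon}.
$$
Taking $g=\eta$ yields
$$
0<\lambda_0\le CR^ne^{(1-cR^\alpha)/\varepsilon}\le e^{-c'R^\alpha/\varepsilon}. \tag{11}
$$
This settles $k=0$. For the other indices, fix a small $s>0$. The constants below may depend on $s$.

**Upper bound for $1\le k\le N$.** For $j\le k$, let $O_j$ be the component of $\{F<F(x_j)+d_k\}$ containing $x_j$. By (1), it contains no other $x_l$ with $l\le k$. Two components of sublevel sets are nested or disjoint, so the $O_j$ are disjoint. Put
$$g_j=\mathbf 1_{O_j}\min\{s,\ F(x_j)+d_k-F\}.$$
This function is Lipschitz, has compact support, and equals $s$ near $x_j$. Its gradient vanishes where $F<F(x_j)+d_k-s$. Hence
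$$q(g_j\psi)\le Ce^{-(F(x_j)+d_k-s)/\varepsilon},\qquad \|g_j\psi\|_{L^2}^2\ge ce^{-(F(x_j)+s)/\varepsilon}.$$
These $k+1$ functions are orthogonal both in $L^2$ and for $q$. By min–max, $\lambda_k\le Ce^{-(d_k-2s)/\varepsilon}$.

**Lower bound for $1\le k\le N+1$.** For $x\in\overline B$, let $O$ be the component of $\{F<F(x)+d_k+s\}$ containing $x$. The minimum of $F$ over $O$ is attained at a local minimum $x_l$. Choose the least such $l$.

We claim that $l<k$. Otherwise, (1) gives $j<l$ with $\mathcal C(x_l,x_j)=d_l\le d_k$. Since $F(x_l)\le F(x)$, this implies $x_j\in O$. By (1) again, $\mathcal C(x_j,x_l)\ge\mathcal C(x_l,x_j)$, which means $F(x_j)\le F(x_l)$. This contradicts the choice of $l$.

Let $T_x\subset O$ be a connected finite union of open balls containing $x$ and $x_l$. Finitely many of the open sets $T_x'=T_x\cap\{F>F(x)-s\}$ cover $\overline B$. For each $j<k$, choose a ball $D_j$ around $x_j$ that lies in every selected $T_x$ containing $x_j$.

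Let $u=g\psi\in H_0^1(B_R)$ satisfy the $k$ linear conditions $\int_{D_j}g=0$, $j<k$. The ordinary Poincaré inequality on each selected $T_x$ gives
$$
\int_{T_x'}|u|^2\le Ce^{-(F(x)-s)/\varepsilon}\int_{T_x}|\nabla g|^2\le C\varepsilon^{-2}e^{(d_k+2s)/\varepsilon}q(u).
$$
Sum over the cover, and use $V+W\ge cR^{-\gamma}$ on $B_R$:
$$
cR^{-\gamma}\|u\|_{L^2}^2\le q(u)+L\int_B|u|^2\le C\varepsilon^{-2}e^{(d_k+2s)/\varepsilon}q(u).
$$
By min–max, $\lambda_k\ge c\,\varepsilon^2R^{-\gamma}e^{-(d_k+2s)/\varepsilon}$.

Since $s$ is arbitrary and $\varepsilon\log R\to0$, part 1 follows. We have also shown that
$$\lambda_{N+1}\ge e^{-o(1)/\varepsilon}. \tag{12}$$

## 5. The resonances: proof of part 2

**The case $1\le k\le N$.** Since $\varepsilon\log t\to-\infty$, part 1 and (12) give
$$t/\lambda_k\to0,\qquad \lambda_kR^\gamma\to0,\qquad \lambda_{N+1}-\lambda_N>2t .$$
By the last relation, the component of $\Omega$ containing $\lambda_k$ is a union of at most $N+1$ discs of radius $t$. By the first two, its closure lies in $\Sigma_R$. Proposition 2(b) gives an eigenvalue $\mu_k\in\Sigma_R$ of $H_\theta$ with
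$$|\mu_k-\lambda_k|\le2(N+1)t\le e^{-S/\varepsilon},$$
provided the constant in $S$ is small enough.

**The case $k=0$.** By (11), it suffices to show that $0$ is an eigenvalue of $H_{i\beta}$.

Let $E$ be the completion of $C_c^\infty$ in $\|\cdot\|_E$, and take $\kappa=\kappa_0$. For $|\theta|<2\beta$, the form in (7) is bounded and coercive on $E$, and it depends holomorphically on $\theta$. Lax–Milgram gives $u_\theta\in e^{-\phi}E\subset H^1$, holomorphic in $\theta$, with
$$(H_\theta+W)u_\theta=W\psi .$$
For real $\theta$, the function $\psi(x_\theta)\in H^1$ solves the same equation, because $H\psi=0$. The solution is unique by (7) with $\kappa=0$. Thus $u_\theta=\psi$ on $B$ for real $\theta$, and hence for all $|\theta|<2\beta$ by analyticity. Therefore $u_\theta\ne0$ and $H_\theta u_\theta=0$.

This completes the proof of the theorem of Klein and Zitt. ∎

## 6. The widths: proof of part 3

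We have just seen that $\mu_0=0$. For the other resonances, we first check that $K(z)$ does not depend on $R$.

On the ray $\arg z=3\pi/4$, the bound $|J-1|\le\frac12$ gives $\operatorname{Re}(-Jz)\ge c|z|$. By (7) with $\kappa=0$, $K(z)$ is then defined and holomorphic in $\theta$ for $|\theta|<2\beta$. It is constant for real $\theta$, because the change of variables fixes $B$. So it equals its value at $\theta=0$, which does not involve $R$. The ray meets every $\Sigma_{R'}$ in a segment. By analyticity in $z$, the operators $K(z)$ for two radii $R\le R'$ agree on $\Sigma_{R'}$.

For $k\ge1$, take $R'=\big(\delta/(2|\mu_k|)\big)^{1/\gamma}$. Then $R'\ge R$ for small $\varepsilon$, and $\mu_k\in\Sigma_{R'}$. So $\mu_k$ is also an eigenvalue of the operator scaled outside $B_{R'}$. Proposition 2(a), applied with radius $R'$, gives
$$|\operatorname{Im}\mu_k|\le e^{-c(R')^\alpha/\varepsilon}.$$
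Since $|\mu_k|\le2\lambda_k$ and $\alpha/\gamma=1/\gamma-1/2$, part 3 follows. ∎
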